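\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\polylog}{\operatorname{polylog}}
\let\leq\leqslant
\let\geq\geqslant

\title{Improving Moves for Euclidean Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a traveling salesman tour through $n$ points in the plane, we ask how quickly it can be shortened by exchanging two or three edges, the basic step of the 2-opt and 3-opt heuristics. We show that a best 2-opt move can be found in $O(n\log n)$ time. This bound is optimal, and it holds in every fixed dimension. We test 3-optimality in $O(n\log^3 n)$ time when the edge lengths lie in a polynomial range, and in $O(n^{7/4}\polylog n)$ expected time for arbitrary input. The previous bounds for testing 2-optimality and 3-optimality were $O(n^{8/5+\eps})$ and $O(n^{80/31+\eps})$. We also give near-quadratic algorithms for testing 4-optimality and for finding a best 3-opt move, and prove that the latter problem is 3SUM-hard.
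\end{abstract}

\section{Introduction}

Consider a traveling salesman tour $T$ through $n$ points in the plane. A \emph{$k$-move} takes $k$ edges out of $T$ and joins the remaining paths into a new tour. The move is \emph{improving} if the new tour is shorter, and $T$ is \emph{$k$-optimal} if it has no improving $k$-move. The $k$-opt heuristic applies improving moves for as long as it can. Its versions for $k=2$ and $k=3$, which go back to Croes~\cite{croes} and Lin~\cite{lin}, are among the most widely used heuristics for the problem.

Much is known about the number of moves these heuristics make and about the length of the tour they end with~\cite{ckt,erv}. Our subject is the cost of a single iteration, that is, the time needed to find an improving move or to certify that there is none. Exhaustive search takes $\Theta(n^k)$ time, and this is the worst-case cost quoted for $k=2$ and $k=3$ in the survey of Johnson and McGeoch~\cite{jm}. Implementations are much faster on typical input, because they search among near neighbors~\cite{bentley}. Lancia and Vidoni~\cite{lv} prove subquadratic average-case bounds for finding the best 2-move of a random tour. Neither approach comes with a subquadratic guarantee for the worst case.

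The worst case was studied by de Berg, Buchin, Jansen, and Woeginger~\cite{bbjw}. For arbitrary edge weights, testing 2-optimality takes quadratic time, and they show that testing 3-optimality is equivalent to all-pairs shortest paths under subcubic reductions. They find a best 4-move in $O(n^3)$ time; quadratic time was known for a restricted class of 4-moves~\cite{glover}. For points in the plane, they test 2-optimality in $O(n^{8/5+\eps})$ time and 3-optimality in $O(n^{80/31+\eps})$ expected time. To our knowledge, these two planar bounds have not been improved.

We settle the complexity of finding a best 2-move: it is $\Theta(n\log n)$, in the plane and in every higher fixed dimension. We then show that 3-optimality of a planar tour can be tested in near-linear time. The bound is $O(n\log^2 n\,\log(2\Phi))$, where $\Phi$ is the ratio of the longest to the shortest edge of the tour. This is $O(n\log^3 n)$ for points with integer coordinates of $O(\log n)$ bits. We have not been able to remove the factor $\log(2\Phi)$, but a second algorithm runs in $O(n^{7/4}\polylog n)$ expected time for every value of~$\Phi$.

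We also find a best 3-move, and test 4-optimality, in $O(n^2\log^2 n)$ time. Finding a best 3-move turns out to be 3SUM-hard in the sense of Gajentaan and Overmars~\cite{go}. Since 3SUM was recently solved in slightly subquadratic time~\cite{av}, this does not exclude a small improvement of the exponent. It does show that a near-linear algorithm for the best 3-move would give a near-linear algorithm for 3SUM.

The difficulty is that improving moves need not be local: a long edge can be exchanged with a tiny edge lying anywhere along it. Our approach is to represent the edge from $p$ to $q$ by a ball in four-dimensional space, with center $(p,q)$ and radius $|pq|$ in a suitable norm. The gain of a 2-move is then the depth by which two balls overlap, and the deepest overlap can be found much like a closest pair. If no two balls overlap, a volume argument shows that each edge can interact with only a constant number of longer edges. In the plane, the search that remains is done by point location in weighted Voronoi diagrams.

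It is not new that 2-optimal tours have a packing property. Chandra, Karloff, and Tovey~\cite{ckt} observed that such a tour cannot contain two nearby edges of similar length and direction. Hougardy, Zaiser, and Zhong~\cite{hzz} associate disjoint ``diamonds'' with its edges, in a way that is close to our balls. Both papers use the property to bound the length of the tour, whereas we use it to search for moves.

Section~\ref{sec:prelim} defines moves and balls, and collects the data structures that we need. Section~\ref{sec:structure} studies the structure of 2-optimal tours and bounds the number of interacting pairs of edges. The algorithms follow in Section~\ref{sec:algorithms}, the lower bounds in Section~\ref{sec:lower}, and some open questions in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

Let $T=(p_1,\dots,p_n)$ be a tour through $n\geq 4$ distinct points of $\R^d$, where $d\geq2$ is a constant, and put $p_{n+1}=p_1$. The edge $e_i$ leads from its \emph{tail} $p_i$ to its \emph{head} $p_{i+1}$, and has Euclidean length $\ell_i=|p_ip_{i+1}|$. We write $\Phi=\max_i\ell_i/\min_i\ell_i$. All algorithms are for the real RAM with square roots.

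\paragraph{Moves.}
Removing edges $e_{i_1},\dots,e_{i_k}$ with $i_1<\dots<i_k$ leaves $k$ paths, some of which may be single points. We say that $e_{i_r}$ is at \emph{position}~$r$. Each removed edge has two \emph{ends}, its tail and its head, and we regard the $2k$ ends as different even if two of them lie at the same point.

A \emph{pattern} is a perfect matching of the ends that joins the $k$ paths into a single cycle. The $r$-th path always runs from the head at position $r$ to the tail at the cyclically next position, so the set of patterns depends only on~$k$. A $k$-move is given by the indices $i_1,\dots,i_k$ and a pattern. It inserts a segment, called a \emph{link}, for each matched pair of ends. Its \emph{gain} is the total length of the removed edges minus the total length of the links, and a \emph{best} move is one of maximum gain. A link may put a removed edge back, so the $k$-moves include all moves with fewer edges.

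The removed edges and the links of a move form one or more \emph{alternating cycles} on the ends, and the gain of the move is the sum of the gains of these cycles. A cycle with only one removed edge has gain zero. We call a 3-move, and its pattern, \emph{proper} if there is a single alternating cycle. In a proper 3-move, any two removed edges are joined by exactly one link. A 3-move that is not proper puts an edge back, and is therefore a 2-move.

\paragraph{Edges as balls.}
We equip $\R^{2d}=\R^d\times\R^d$ with the norm $\|(y,y')\|=|y|+|y'|$, and represent $e_i$ by the point $x_i=(p_i,p_{i+1})$. These $n$ points are distinct, and the triangle inequality gives
\begin{equation}
\label{eq:lipschitz}
|\ell_i-\ell_j|\leq\|x_i-x_j\|.
\end{equation}
Apart from putting both edges back, there is only one pattern for $k=2$: it links tail to tail and head to head. The gain of this move on $e_i$ and $e_j$ is
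\[
g(i,j)=\ell_i+\ell_j-\|x_i-x_j\|.
\]
Consecutive edges have gain zero, so a best 2-move is given by a pair $i\neq j$ that maximizes $g(i,j)$. Let $B_i$ be the open ball with center $x_i$ and radius~$\ell_i$ in the norm $\|\cdot\|$. Then $T$ is 2-optimal if and only if $B_1,\dots,B_n$ are pairwise disjoint.

The \emph{detour} of $e_i$ through a point $q\in\R^d$ is
\[
\Delta_i(q)=|p_iq|+|qp_{i+1}|-\ell_i=\|x_i-(q,q)\|-\ell_i .
\]
It is nonnegative. Since $|qp_{i+1}|$ differs from $|p_iq|$ by at most $\ell_i$, we also have
\begin{equation}
\label{eq:detour}
2|p_iq|-2\ell_i\leq\Delta_i(q)\leq 2|p_iq|.
\end{equation}

\paragraph{Data structures.}
We use four known results. Only the last one is randomized.
\begin{enumerate}
\item[(a)] \emph{Well-separated pairs}~\cite{ck}. For $n$ distinct points in fixed dimension and a constant $s$, one can compute in $O(n\log n)$ time a binary tree whose leaves are the points, and $O(n)$ pairs of nodes, with the following properties. Write $X_v$ for the set of points below a node~$v$. For any two distinct points, there is exactly one pair $\{u,v\}$ with one of the points in $X_u$ and the other in~$X_v$. For each pair, $X_u$ and $X_v$ are disjoint and have diameter at most $\dist(X_u,X_v)/s$. The result is stated for the Euclidean norm, and extends to any fixed norm by increasing~$s$.
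\item[(b)] \emph{Weighted nearest neighbors.} A set of $m$ points $q$ in the plane, with real weights $w(q)$, can be preprocessed in $O(m\log m)$ time so that a point minimizing $w(q)+|qz|$ is found in $O(\log m)$ time for any query point~$z$. This is point location~\cite{st} in the additively weighted Voronoi diagram~\cite{fortune}.
\item[(c)] \emph{Range trees}~\cite[Chapter~5]{bcko}. A set of $m$ points in $\R^3$ can be preprocessed in $O(m\log^2m)$ time so that the $K$ points in an axis-parallel query box are reported in $O(\log^2m+K)$ time.
\item[(d)] \emph{Semialgebraic range searching}~\cite{ams}. For fixed $D$ and $\eps>0$, any set of $m$ points in $\R^D$ can be preprocessed in $O(m^{1+\eps})$ expected time so that the points in a query range are counted in $O(m^{1-1/D}\polylog m)$ time. A range may be any Boolean combination of a bounded number of polynomial inequalities of bounded degree.
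\end{enumerate}

\section{Structure and complexity}
\label{sec:structure}

We now show that a 2-optimal tour leaves little room for improving moves with three or four edges. All our bounds come from the following packing lemma. Note that it puts no upper limit on the length of the edges being counted.

\begin{lemma}
\label{lem:packing}
Let $T$ be 2-optimal, let $q\in\R^d$, and let $\ell>0$ and $c\geq0$. Then at most $(c+2)^{2d}$ edges $e_i$ satisfy both $\ell_i\geq\ell$ and $\Delta_i(q)\leq c\ell$.
\end{lemma}
\begin{proof}
Let $z=(q,q)$, and let $e_i$ be such an edge. We have $\|x_i-z\|=\ell_i+\Delta_i(q)\geq\ell_i$, so the segment $x_iz$ contains a point $y_i$ at distance $\ell_i-\ell$ from~$x_i$. The open ball of radius $\ell$ around $y_i$ lies in~$B_i$. Since
\[
\|y_i-z\|=\ell+\Delta_i(q)\leq(c+1)\ell,
\]
it also lies in the ball of radius $(c+2)\ell$ around~$z$. The balls $B_i$ are pairwise disjoint, and so the small balls are too. Comparing volumes in $\R^{2d}$ gives the bound.
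\end{proof}

Next, we observe that an improving move stays close to one of its edges.

\begin{lemma}
\label{lem:cycle}
Consider an alternating cycle with positive gain and at most four removed edges. Let $e_i$ be a longest of these edges, and let $e_j$ be a longest of the others. Then $\Delta_i(p_h)<6\ell_j$ for every removed edge $e_h$ of the cycle.
\end{lemma}
\begin{proof}
The gain is positive, so the cycle has at least two removed edges and $e_j$ exists. Let $\sigma\leq3\ell_j$ be the total length of the removed edges of the cycle other than~$e_i$. The links of the cycle have total length less than $\ell_i+\sigma$. Deleting $e_i$ from the cycle thus leaves a polygonal path from $p_i$ to $p_{i+1}$ of length less than $\ell_i+2\sigma$. This path visits $p_h$, so its length is at least $\ell_i+\Delta_i(p_h)$.
\end{proof}

Let us call an ordered pair $(i,j)$ of distinct indices \emph{close} if $\ell_i\geq\ell_j$ and $\Delta_i(p_j)\leq6\ell_j$.

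\begin{theorem}
\label{thm:close}
A 2-optimal tour has $O(n)$ close pairs, and each of its improving 3-moves and 4-moves removes both edges of a close pair.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:packing} with $q=p_j$, $\ell=\ell_j$, and $c=6$, each index $j$ is the second member of at most $8^{2d}$ close pairs. An improving move has an alternating cycle of positive gain, and by Lemma~\ref{lem:cycle} the two longest removed edges of this cycle form a close pair.
\end{proof}

For the near-linear algorithm we also need to confine the third edge of a move. Let $d=2$. We define the \emph{neighborhood} $N(i)$ of $e_i$ as the set of indices $h\neq i$ such that $\ell_h\leq\ell_i$ and $p_h$ lies in the closed axis-parallel square of side $8\ell_i$ centered at~$p_i$.

\begin{lemma}
\label{lem:neighborhood}
Let $T$ be a 2-optimal tour in the plane. If $e_i$ is a longest edge removed by an improving 3-move, then the indices of the other two removed edges lie in $N(i)$. Furthermore, $\sum_i|N(i)|=O(n\log(2\Phi))$.
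\end{lemma}
\begin{proof}
Since $T$ is 2-optimal, an improving 3-move is proper. Lemma~\ref{lem:cycle} gives $\Delta_i(p_h)<6\ell_i$ for each of its removed edges~$e_h$, and so $|p_ip_h|<4\ell_i$ by~\eqref{eq:detour}. This proves the first claim.

For the second claim, we partition the edges into at most $1+\log_2\Phi$ classes, each with lengths in an interval $[\ell,2\ell)$. Fix an index $h$ and a class. If $e_i$ belongs to this class and $h\in N(i)$, then \eqref{eq:detour} gives $\Delta_i(p_h)\leq8\sqrt2\,\ell_i<24\ell$. By Lemma~\ref{lem:packing}, there are at most $26^4$ such edges~$e_i$. Hence each index lies in $O(\log(2\Phi))$ neighborhoods.
\end{proof}

\section{Algorithms}
\label{sec:algorithms}

We begin with 2-moves, where nothing can be assumed about the tour. The tests for 3-optimality and 4-optimality run this algorithm first. Either it finds an improving move, or the results of Section~\ref{sec:structure} apply.

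\subsection{Finding a best 2-move}

\begin{theorem}
\label{thm:two}
A best 2-move for a tour through $n$ points in $\R^d$ can be computed deterministically in time $O(n\log n)$.
\end{theorem}

We pass short lists of candidates down the tree of a well-separated pair decomposition, keeping one candidate per direction. This follows the nearest-neighbor algorithm of Callahan and Kosaraju~\cite{ck}, and the use of directions goes back to Yao~\cite{yao}. What has to be shown is that the pruning remains valid in the presence of the weights~$\ell_i$.

Throughout this subsection, distances and diameters refer to the norm $\|\cdot\|$. We fix a partition of its unit sphere into $O(1)$ \emph{sectors} of diameter at most~$1/2$. For instance, we can take a finite set of unit vectors such that every unit vector is within distance $1/4$ of one of them, and assign each unit vector to the first such member of the set.

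We compute the decomposition~(a) of $\{x_1,\dots,x_n\}$ with $s=5$. In one bottom-up pass, we find for each node $w$ the index $\mu(w)$ of a longest edge represented in $X_w$, the length $\lambda(w)$ of a shortest such edge, and an arbitrary point $z_w\in X_w$. We then visit the nodes from the top down, and compute a list $L(w)$ of indices for each node $w$ as follows.
\begin{enumerate}
\item Start with the list of the parent of $w$, or with the empty list at the root. Add $\mu(u)$ for every pair $\{u,w\}$ of the decomposition.
\item Discard all indices $h$ with $\ell_h<\lambda(w)$.
\item Group the remaining indices $h$ by the sector that contains $(x_h-z_w)/\|x_h-z_w\|$. In each group, keep only one index, namely one that minimizes $\|x_h-z_w\|$.
\end{enumerate}
Every index $h$ in the list after Step~1 satisfies
\begin{equation}
\label{eq:separated}
x_h\notin X_w\qquad\text{and}\qquad\dist(x_h,X_w)\geq5\diam X_w .
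\end{equation}
Indeed, this holds for the indices $\mu(u)$ by separation, and it is preserved when we pass from a node to a child. In particular, Step~3 is well defined.

\begin{lemma}
\label{lem:survive}
Let $i\neq j$ be a pair that maximizes $g(i,j)$, with $\ell_i\geq\ell_j$. Then $i$ belongs to the list of the leaf~$x_j$.
\end{lemma}
\begin{proof}
Let $\{u,v\}$ be the pair of the decomposition with $x_i\in X_u$ and $x_j\in X_v$. We first show that $i=\mu(u)$. Otherwise, $h=\mu(u)$ is different from $i$ and satisfies $\ell_h\geq\ell_i\geq\ell_j$ and $\|x_i-x_h\|\leq\diam X_u<\|x_i-x_j\|$. This gives $g(i,h)>g(i,j)$, a contradiction. So $i$ is added to the list of $v$ in Step~1.

It remains to show that $i$ is not discarded at any node $w$ on the path from $v$ to the leaf~$x_j$. Since $\ell_i\geq\ell_j\geq\lambda(w)$, it is not discarded in Step~2. Suppose that it is discarded in Step~3 in favor of an index $h\neq i$, and put
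\[
R=\|x_i-z_w\|,\qquad \rho=\|x_h-z_w\|\leq R,\qquad \delta=\diam X_w .
\]
We can write $x_i-z_w=Ra$ and $x_h-z_w=\rho b$ for unit vectors $a$ and $b$ in the same sector. Then
\[
\|x_i-x_h\|=\|(R-\rho)a+\rho(a-b)\|\leq R-\rho/2 .
\]
On the other hand, $x_j\in X_w$ implies $\|x_i-x_j\|\geq R-\delta$. The index $h$ has passed Step~2, so $\ell_h\geq\lambda(w)$, and $\lambda(w)\geq\ell_j-\delta$ by~\eqref{eq:lipschitz}. Together, these inequalities give
\[
g(i,h)-g(i,j)=(\ell_h-\ell_j)+\|x_i-x_j\|-\|x_i-x_h\|\geq\rho/2-2\delta .
\]
By~\eqref{eq:separated}, we have $\rho>0$ and $\delta\leq\rho/5$. The right-hand side is therefore positive, which contradicts the choice of $i$ and~$j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We evaluate $g(i,j)$ for every leaf $x_j$ and every index $i$ in its list, and return the best pair. This is correct by Lemma~\ref{lem:survive}. Each list has constant size after Step~3, so the time spent at a node is constant plus the number of pairs that contain the node. Everything after the computation of the decomposition thus takes $O(n)$ time.
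\end{proof}

\subsection{Testing 3-optimality in the plane}

\begin{theorem}
\label{thm:three}
For a tour through $n$ points in the plane, we can find an improving 3-move, or decide that there is none, deterministically in time $O(n\log^2n\,\log(2\Phi))$.
\end{theorem}

Our plan is to guess the longest removed edge, and to choose the other two from its neighborhood. A neighborhood can be large, so we cannot try all pairs of its members. However, the two missing edges interact through a single link, and this turns the choice into a nearest-neighbor problem. (Weighted Voronoi diagrams serve a similar purpose in the algorithm of de Berg et al.~\cite{bbjw} for pyramidal tours.)

\begin{lemma}
\label{lem:complete}
Let $d=2$ and $k\leq4$. Fix a pattern and the indices at all but two positions, and suppose that at most one link joins the edges at these two positions. Given a set $N$ of $m\geq2$ indices, we can find in time $O(m\log^2m)$ a best move among those whose two missing indices lie in~$N$, if there is such a move.
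\end{lemma}
\begin{proof}
Let $h<h'$ denote the missing indices. The fixed indices confine $h$ to an interval $I$ and $h'$ to an interval $I'$, and every pair $(h,h')\in I\times I'$ with $h<h'$ gives a move. Except for the link between $e_h$ and $e_{h'}$, each link and each removed edge depends on at most one of the two indices. The gain therefore has the form
\[
\alpha(h)+\beta(h')-|q_hq'_{h'}|,
\]
where $q_h$ and $q'_{h'}$ are the ends of $e_h$ and $e_{h'}$ that the pattern matches, and where $\alpha$ and $\beta$ can be evaluated in constant time. If there is no such link, the last term is absent.

We sort $N$, split it into a lower half $N_1$ and an upper half $N_2$, and handle the pairs within each half recursively. For $h\in N_1$ and $h'\in N_2$, the condition $h<h'$ holds automatically. We build the structure~(b) on the points $q_h$ for $h\in N_1\cap I$, with weights $-\alpha(h)$, and query it with $q'_{h'}$ for each $h'\in N_2\cap I'$. This finds the best partner of each $h'$ in total time $O(m\log m)$. If the last term is absent, we simply maximize $\alpha$ over $N_1\cap I$ and $\beta$ over $N_2\cap I'$. The recursion has depth $O(\log m)$, and the bound follows.
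\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Theorem~\ref{thm:two}, we can assume that $T$ is 2-optimal. We store the points $(p_h,\ell_h)\in\R^3$ in the range tree~(c), and obtain each neighborhood $N(i)$ by one box query. For each $i$ with $|N(i)|\geq2$, each proper pattern, and each of the three positions for $e_i$, we apply Lemma~\ref{lem:complete} with $N=N(i)$. By Lemma~\ref{lem:neighborhood}, every improving 3-move is among the moves considered. The running time is $O\bigl((n+\sum_i|N(i)|)\log^2n\bigr)$, and the same lemma bounds the sum.
\end{proof}

\subsection{Arbitrary edge lengths}

When $\Phi$ is huge, the neighborhoods can have quadratic total size. The number of close pairs is still linear, so we can guess two edges instead of one, and find the third by range searching. This works in any dimension.

\begin{theorem}
\label{thm:general}
For a tour through $n$ points in $\R^d$, we can find an improving 3-move, or decide that there is none, in expected time $O(n^{2-1/(2d)}\polylog n)$. In the plane, this is $O(n^{7/4}\polylog n)$.
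\end{theorem}
\begin{proof}
Again we can assume that $T$ is 2-optimal. We build a balanced binary tree on the indices $1,\dots,n$, and store at each node the structure~(d), with $\eps=1/4$, for the points $x_h\in\R^{2d}$ below that node. This takes $O(n^{5/4})$ expected time.

Given a range $\Gamma$ and an interval $I$ of indices, we can now list the indices $h\in I$ with $x_h\in\Gamma$. We cover $I$ by $O(\log n)$ subtrees, and descend only into nodes whose count is positive. The time until the next index is reported, or until the search ends, is $O(n^{1-1/(2d)}\polylog n)$.

We use two kinds of ranges. The first is
\[
\bigl\{(y,y') : |yy'|\geq\ell_j\ \text{ and }\ |yp_j|+|p_jy'|-|yy'|\leq6\ell_j\bigr\}.
\]
One query with this range for each $j$ lists all close pairs, and there are $O(n)$ of them by Theorem~\ref{thm:close}.

Now fix a close pair, a proper pattern, and the position of the third edge~$e_h$. This confines $h$ to an interval~$I$. The pattern links the tail and the head of $e_h$ to two known points $a$ and $b$, so the gain is $\ell_h-|p_ha|-|p_{h+1}b|-\tau$ for a known number~$\tau$. The move is improving if and only if $x_h$ lies in the range
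\[
\bigl\{(y,y') : |yy'|-|ya|-|y'b|>\tau\bigr\}.
\]
We perform this query, and stop as soon as an index is reported. By Theorem~\ref{thm:close}, these $O(n)$ queries find an improving 3-move if there is one.

Both kinds of ranges are admissible in~(d). Each is defined by a first-order formula over the reals of constant length, with one quantified variable for each square root. The quantifiers can be eliminated once and for all, treating the query parameters as free variables.
\end{proof}

\subsection{Best 3-moves and 4-optimality}

\begin{theorem}
\label{thm:quadratic}
For a tour through $n$ points in the plane, we can compute a best 3-move deterministically in time $O(n^2\log^2n)$. Within the same time, we can find an improving 4-move or decide that there is none.
\end{theorem}
\begin{proof}
The 3-moves that are not proper are covered by Theorem~\ref{thm:two}. For each proper pattern and each choice of the first index, Lemma~\ref{lem:complete} with $N=\{1,\dots,n\}$ finds the best choice of the other two in $O(n\log^2n)$ time. This proves the first claim.

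For the second claim, we assume that $T$ is 2-optimal and list its $O(n)$ close pairs by brute force. By Theorem~\ref{thm:close}, it suffices to find the best way of completing each close pair to a 4-move, for each pattern and each choice of the positions of the two missing edges. If at most one link joins the missing edges, Lemma~\ref{lem:complete} does this in $O(n\log^2n)$ time.

Otherwise, the missing edges $e_h$ and $e_{h'}$ form an alternating cycle of their own. The gain is then a constant plus $\gamma(h,h')$, where $\gamma$ is one of two fixed functions, depending on whether the tail of $e_h$ is linked to the tail or to the head of~$e_{h'}$. For both functions and for every $h$, we store the values $\gamma(h,1),\dots,\gamma(h,n)$ in a balanced tree with subtree maxima. This is done once, in $O(n^2)$ time. For a given $h$, the admissible indices $h'$ form an interval, and the best of them is found in $O(\log n)$ time. This case thus takes $O(n\log n)$ time per close pair.
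\end{proof}

\section{Lower bounds}
\label{sec:lower}

We first show that Theorem~\ref{thm:two} cannot be improved.

\begin{theorem}
\label{thm:lower-two}
Finding a best 2-move for a tour through $n$ points in the plane requires $\Omega(n\log n)$ time in the algebraic computation tree model.
\end{theorem}
\begin{proof}
Given distinct numbers $t_1,\dots,t_m\in[0,1]$, consider the tour that visits $(t_r,0)$, $(t_r,5)$, and $(t_r,5/2)$ for $r=1,\dots,m$ in turn. It has $m$ rising edges of length~$5$, and all its other edges have length at most~$7/2$. The 2-move on the rising edges at $t_r$ and $t_s$ has gain $10-2|t_r-t_s|\geq8$. By~\eqref{eq:lipschitz}, we always have $g(i,j)\leq2\min(\ell_i,\ell_j)$, so every other 2-move has gain at most~$7$. A best 2-move therefore reveals the smallest gap between the numbers.

We can thus decide whether all gaps are at least~$1/m$. Each of the $m!$ orders of the numbers contains an accepted input. A continuous path between accepted inputs of different orders passes through an input with smallest gap $1/(2m)$, which consists of distinct numbers and is rejected. So the set of accepted inputs in $[0,1]^m$ has at least $m!$ connected components. By Ben-Or's theorem~\cite{benor}, a tree that accepts a subset of $\R^m$ with $W$ components has depth $\Omega(\log W)-O(m)$, and the bound follows.
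\end{proof}

Finally, we turn to best 3-moves. In the 3SUM problem, we are given three nonempty sets $S_0,S_1,S_2$ of at most $m$ integers each, and ask for $a_k\in S_k$ with $a_0+a_1+a_2=0$.

\begin{theorem}
\label{thm:3sum}
3SUM reduces in linear time to finding a best 3-move for a tour through $O(m)$ points in the plane. If the input integers have absolute value at most $U\geq2$, the points can be chosen with integer coordinates of absolute value~$U^{O(1)}$.
\end{theorem}
\begin{proof}
In this proof, the index $k$ is taken modulo~3. Let $c_0,c_1,c_2$ be the corners of an equilateral triangle with side~$100$. Let $u_0,u_1,u_2$ be unit vectors such that $u_{k+1}$ is $u_k$ rotated counterclockwise by $120^\circ$. We put $\delta=1/(CU^3)$ for a sufficiently large integer constant~$C$, and define
\[
t_k(s)=s\,(u_k+u_{k+1})-\frac{s^2}{8}\,(u_k-u_{k+1}).
\]
For each $a\in S_k$, we create a \emph{long edge} of \emph{bundle}~$k$, with tail $c_k+u_k+t_k(\delta a)$ and head $c_{k+1}+t_k(\delta a)$. The edges of a bundle are translates of each other, and their common length lies between $99$ and~$101$. Each of their ends lies within distance~$2$ of a corner. The tour traverses all edges of bundle~2, then those of bundle~1, and then those of bundle~0. The head of each long edge is joined to the tail of the next one by a path through $O(1)$ new points, whose edges have length at most~$10$.

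Suppose that we remove one long edge from each bundle, and link the head from bundle $k-1$ to the tail from bundle~$k$, for each~$k$. Because of the order of the bundles, this exchanges two consecutive paths of the tour, and so it is a 3-move. We call such a move \emph{regular}. Its links have length at most~$2$, and its gain is at least~$291$.

We claim that every best 3-move is regular. A move that removes at most two long edges has gain at most $2\cdot101+10=212$. A move that removes three long edges and links two ends near different corners has gain at most $303-96=207$. In the remaining case, each corner has an even number of ends near it. The numbers of edges removed from the three bundles then have the same parity. They add up to three, so they are all equal to one, and the move is regular.

It remains to compare the regular moves. They all remove the same total length. Consider the one given by $(a_0,a_1,a_2)$, and put $s_k=\delta a_k$, $\sigma=\delta U$, and $w_k=t_k(s_k)-t_{k-1}(s_{k-1})$. Let $u_k^\perp$ be $u_k$ rotated counterclockwise by $90^\circ$. The link near $c_k$ has length
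\[
|u_k+w_k|=1+\langle u_k,w_k\rangle+\tfrac12\langle u_k^\perp,w_k\rangle^2+O(\sigma^3).
\]
The vector $u_k-u_{k+1}$ is orthogonal to $u_k+u_{k+1}$ and has squared length~$3$, so
\[
\sum_k\langle u_k,w_k\rangle=\sum_k\langle u_k-u_{k+1},t_k(s_k)\rangle=-\frac38\sum_ks_k^2 .
\]
Since $\langle u_k^\perp,u_{k\pm1}\rangle=\pm\sqrt3/2$, we also have $\langle u_k^\perp,w_k\rangle=\frac{\sqrt3}{2}(s_k+s_{k-1})+O(\sigma^2)$. Using the identity $\sum_k(s_k+s_{k-1})^2=(\sum_ks_k)^2+\sum_ks_k^2$, we find that the three links have total length
\[
3+\frac38\,(s_0+s_1+s_2)^2+O(\sigma^3)=3+\frac38\,\delta^2(a_0+a_1+a_2)^2+O(\delta^2/C).
\]
The constant in the error term is absolute. For large $C$, a triple with sum zero thus gives a larger gain than any triple with nonzero sum, and a best 3-move answers the 3SUM instance.

Rounding all coordinates to multiples of $\delta^3$ changes each gain by $O(\delta^3)=O(\delta^2/C)$, which does not affect the argument. The ends of the long edges are at distance at least $\delta$ from each other, so they remain distinct, and the new points can be chosen as distinct points of the same grid. Scaling by $\delta^{-3}$ then gives integer coordinates of absolute value $O(U^9)$.
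\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

We have shown that a best 2-move for a Euclidean tour can be found in optimal $O(n\log n)$ time. For planar tours whose edge lengths lie in a polynomial range, an improving 3-move can be found in near-linear time as well. These bounds concern a single iteration; the 2-opt heuristic may still need exponentially many iterations, even in the plane~\cite{erv}.

The proof of Theorem~\ref{thm:two} uses only the triangle inequality and the compactness of the unit sphere. It therefore applies to every fixed norm on $\R^d$ that can be evaluated in constant time, such as the $L_1$ and $L_\infty$ norms. Theorem~\ref{thm:three}, on the other hand, depends on the linear size of planar Voronoi diagrams, and in higher dimensions we only have the bound of Theorem~\ref{thm:general}.

The most immediate open question is whether 3-optimality in the plane can be tested in near-linear time independently of~$\Phi$. We also do not know whether 4-optimality can be tested in subquadratic time. Lastly, Theorem~\ref{thm:lower-two} is about best moves, and leaves open whether 2-optimality alone can be tested in $o(n\log n)$ time.

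\end{document}
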